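\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abbr}[1]{\textsc{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[The Atlas model out of equilibrium]{The Atlas model out of equilibrium:\\
a short proof of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabezas, Dembo, Sarantsev and
Sidoravicius that the infinite Atlas model, started from a Poisson process
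on the half-line, converges under diffusive scaling to an explicit solution
of the Stefan problem, and that its left-most particle converges to the free
boundary. After integrating the empirical measure twice in space, the drift
of the left-most particle can only decrease the $L^2$-distance to the limit.
The theorem then follows from two applications of It\^o's formula, which
also provide a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The infinite Atlas model}
Among systems of Brownian particles whose drifts depend on their ranks, the
simplest is the Atlas model of \cite{fe}, where only the left-most particle
is pushed. Its infinite version \abbr{Atlas}$_\infty$, constructed in
\cite{pp}, is the system
\begin{equation}\label{eq:sde}
dX_i(t)=\1_{\{X_i(t)=Y_1(t)\}}\,dt+dW_i(t)\,,\qquad
Y_1(t):=\min_{j\ge1}X_j(t)\,,\qquad i\in\N\,.
\end{equation}
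Here the $W_i$ are independent standard Brownian motions with respect to a
filtration that satisfies the usual conditions and to which the $X_i$ are
adapted. If $\sum_i e^{-\alpha X_i(0)^2}<\infty$ a.s.\ for every $\alpha>0$,
then \eqref{eq:sde} has a weak solution, unique in law (see \cite{iks,sar}).
We use no other result about this model. The particles will start from
\abbr{ppp}$_+(\lambda)$, the Poisson point process of intensity $\lambda>0$
on $\R_+$. It is customary to add a particle at the origin, and all that
follows holds with or without it.

For $\lambda=2$ the spacings between the ranked particles are stationary
\cite{pp}, and $Y_1(s)$ has Gaussian fluctuations of order $s^{1/4}$
\cite{dt}. For general $\lambda$, Cabezas, Dembo, Sarantsev and Sidoravicius
\cite{cdss} found the hydrodynamic limit. Their proof uses stochastic
comparison with stationary systems to obtain regularity of limit points,
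shows that these points solve a weak Stefan problem, and then identifies
them. The last step quotes \abbr{pde} theory when $\lambda\ge2$, and needs a
separate iteration of barriers in the super-cooled case $\lambda<2$.

Atar and Budhiraja \cite{ab} extended this result to general initial
profiles. They prove tightness, show that limit points solve a free boundary
problem involving measures, and establish uniqueness for that problem. They
obtain convergence of the left-most particle under further assumptions, which
include stochastic domination of the initial spacings. Jettkant \cite{je}
treats the mean-field limit of the finite system, through tightness and
uniqueness for a relaxed reflected McKean--Vlasov equation. For a variant
with absorption, Tang and Tsai \cite{tt} prove a hydrodynamic limit with a
polynomial rate, by combining integral identities, an analysis of the integral
equation for the boundary, and couplings.

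\subsection{The hydrodynamic limit: main results}
Our aim is a direct proof of the main theorem of \cite{cdss}. For $b>0$, set
\[
X^b_i(t):=bX_i(t/b^2)\,,\qquad Y^b_1(t):=\min_{i\ge1}X^b_i(t)\,,\qquad
Q^b(t,\cdot):=b\sum_{i\ge1}\delta_{X^b_i(t)}\,.
\]
Let $M_\star(\R)$ be the set of non-negative Borel measures on $\R$ that are
finite on each half-line $(-\infty,r]$. As in \cite{cdss}, we measure
distances in it by
\begin{equation}\label{eq:dstar}
d_\star(\mu_1,\mu_2):=\sum_{r\in\N}2^{-r}\sup_f|\mu_1(f)-\mu_2(f)|\,,
\end{equation}
where the $r$-th supremum is over $f$ supported in $(-\infty,r]$ with
$\|f\|_\infty+\|f\|_{\rm Lip}\le1$. We write $\mathfrak C$ for the space of
continuous paths $\R_+\to(M_\star(\R),d_\star)$, with the topology of uniform
convergence on compact sets.

To describe the limit, let $\Phi$ be the standard normal \abbr{cdf} and define
$\kappa,c_1,c_2$ by
\begin{equation}\label{eq:kappa}
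\frac{\kappa(1-\Phi(\kappa))}{\Phi'(\kappa)}=1-\frac\lambda2\,,\qquad
c_1:=\frac{2-\lambda\Phi(\kappa)}{1-\Phi(\kappa)}\,,\qquad
c_2:=\frac{\lambda-2}{1-\Phi(\kappa)}\,.
\end{equation}
Let $Q_\star(t,\cdot)$ be the measure with density
\begin{equation}\label{eq:ustar}
u_\star(t,x):=\big[c_1+c_2\Phi(x/\sqrt t)\big]\1_{\{x>y_\star(t)\}}\,,\qquad
y_\star(t):=\kappa\sqrt t\,,
\end{equation}
where $u_\star(0,x):=\lambda\1_{\{x>0\}}$.

\begin{theorem}[{\cite[Theorem 1.2]{cdss}}]\label{thm:main}
Let $\lambda>0$ and start \abbr{Atlas}$_\infty$ from \abbr{ppp}$_+(\lambda)$.
Then $Q^b\in\mathfrak C$ a.s., and $Q^b\to Q_\star$ in probability in
$\mathfrak C$ as $b\to0$. Moreover, $Y^b_1\to y_\star$ in probability,
uniformly on compact subsets of $\R_+$.
\end{theorem}

\begin{rmk}
Since $(1-\Phi(\kappa))/\Phi'(\kappa)=\int_0^\infty e^{-\kappa s-s^2/2}ds$,
an integration by parts turns the equation for $\kappa$ into
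$\int_0^\infty se^{-\kappa s-s^2/2}ds=\lambda/2$. This integral decreases
strictly and continuously in $\kappa$, from $\infty$ to $0$, so there is
exactly one solution.
\end{rmk}

The convergence in Theorem \ref{thm:main} is the case $\eta=b^{1/6}$ of the
following bound.

\begin{theorem}\label{thm:rate}
For each $\lambda,T>0$ there is a finite $C$ with the following property.
If $0<b\le1/2$ and $0<\eta\le1/C$, then with probability at least
$1-Cb\eta^{-5}$, for all $t\in[0,T]$,
\begin{gather}
d_\star\big(Q^b(t,\cdot),Q_\star(t,\cdot)\big)\le C\eta\,,\label{eq:rateQ}\\
-C\eta\log(1/b)\le Y^b_1(t)-y_\star(t)\le C\eta\,.\label{eq:rateY}
\end{gather}
\end{theorem}

Taking $t=1$, $b=s^{-1/2}$ and $\eta$ a large multiple of $b^{1/5}$ gives an
error term for the unscaled left-most particle.

\begin{corollary}
As $s\to\infty$, we have $Y_1(s)=\kappa\sqrt s+O(s^{2/5}\log s)$ in probability.
\end{corollary}

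The proof rests on one estimate, for the twice integrated measure. Put
\[
F^b(t,x):=Q^b(t,(-\infty,x])\,,\qquad
V^b(t,x):=\int_{-\infty}^xF^b(t,z)\,dz=b\sum_{i\ge1}\big(x-X^b_i(t)\big)_+\,,
\]
define $F_\star$ and $V_\star$ from $Q_\star$ in the same way, and let
\[
D(t,x):=V^b(t,x)-V_\star(t,x)\,,\qquad
\cE(t):=\int_\R D(t,x)^2e^{-x}\,dx\,.
\]

\begin{proposition}\label{prop:energy}
For each $\lambda,T>0$ there is a finite $C$ such that
\[
\Pb\Big[\max_{t\le T}\cE(t)\ge a\Big]\le\frac{Cb}{a}\,,\qquad
\forall a>0\,,\ b\in(0,1]\,.
\]
\end{proposition}

\subsection{Sketch of proof of Theorem \ref{thm:main}}
The function $V^b(t,\cdot)$ is positive exactly to the right of $Y^b_1(t)$.
Pushing the left-most particle therefore lowers $V^b$ at unit rate wherever
$V^b$ is positive, and nowhere else. So, up to a martingale of size
$\sqrt b$, it solves
\begin{equation}\label{eq:obstacle}
V_t=\tfrac12V_{xx}-\1_{\{V>0\}}\,.
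\end{equation}
The function $V_\star$ solves \eqref{eq:obstacle} exactly. As
$V\mapsto\1_{\{V>0\}}$ is non-decreasing, the nonlinear term has a favorable
sign in the equation for $D^2$ and can be dropped. This proves Proposition
\ref{prop:energy} (Section \ref{sec:energy}). In Section \ref{sec:Q} we use
the monotonicity of $F^b$ to pass from $V^b$ to $F^b$, and hence to $Q^b$. It
remains to exclude a few particles lagging behind $y_\star$. If they are few,
the push they share is strong enough to bring them back, which we show in
Section \ref{sec:Y} with a Lyapunov function. The argument is the same for all
$\lambda$. It needs no tightness, no uniqueness theorem, and no stationary
measures or comparison results for the particle system.

Several of the ideas are borrowed. Equation \eqref{eq:obstacle} is the oxygen
consumption problem of Crank and Gupta \cite{cg}. Its relation to the Stefan
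problem by differentiation is classical \cite{sch,fp}, and so is the
$L^2$-contraction for such parabolic obstacle problems \cite{fr}. A link with
variational inequalities is pointed out, but not pursued, in \cite{tt}.
Integrated empirical measures of Atlas models are used in \cite{dt,tt,ab}, and
the fact that $F^b$ vanishes to the left of the point where the push acts
underlies the formulation of \cite{ab}. A different $L^2$-monotonicity, along
the paths of reflected Brownian motions, gives uniqueness among continuous
limiting boundaries in \cite[Proposition 1.2]{je}. Following the distance
between a particle system and a known solution is the strategy of the relative
entropy and modulated energy methods \cite{yau,du,se}. Our contribution is to
apply the contraction for \eqref{eq:obstacle} directly to the particles, and to
recover $Y^b_1$ from it by Lemma \ref{lem:lag}.

\subsection{Open problems}
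In view of \cite{dt}, one expects $Y^b_1-y_\star$ to be of order $b^{1/2}$ for
every $\lambda$. Our exponent $1/5$ comes from the interpolation in
Lemma \ref{lem:interp}, and it would be interesting to close this gap. That
lemma and Section \ref{sec:Y} use upper and lower bounds on $u_\star$, so we
do not recover the general profiles of \cite{ab}. One may ask which rates hold
for those.

\section{Proof of Proposition \ref{prop:energy}}\label{sec:energy}

From now on $T$ and $b\in(0,1]$ are fixed, all times lie in $[0,T]$, and $C$
denotes a finite constant that depends only on $\lambda$ and $T$. We set
$\lambda_-:=2\wedge\lambda$ and $\lambda_+:=2\vee\lambda$, and first check that
$V_\star$ solves \eqref{eq:obstacle}.

\begin{lemma}\label{lem:limit}
We have $\lambda_-\le u_\star(t,x)\le\lambda_+$ for $x>y_\star(t)$. For all
$t$ and $x$,
\begin{equation}\label{eq:Vstar}
V_\star(t,x)=\frac\lambda2x_+^2
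+\int_0^t\Big[\frac12u_\star(s,x)-\1_{\{x>y_\star(s)\}}\Big]ds\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $U:=c_1+c_2\Phi$ is monotone and satisfies $U''+zU'=0$.
By \eqref{eq:kappa},
\[
U(\kappa)=2\,,\qquad U'(\kappa)=-2\kappa\,,\qquad U(\infty)=\lambda\,,
\]
which gives the bounds on $u_\star$. Next, $V_\star(t,x)=t\,v(x/\sqrt t)$ for
$t>0$, where $v\in C^1(\R)$ vanishes on $(-\infty,\kappa]$ and $v''=U$ on
$(\kappa,\infty)$. On $[\kappa,\infty)$, the function $R:=2v-zv'-U+2$ has
\[
R'=v'-zU-U'\,,\qquad R''=-zU'-U''=0\,,\qquad R(\kappa)=R'(\kappa)=0\,,
\]
so $R\equiv0$. Hence, with $z=x/\sqrt t$,
\[
\partial_tV_\star(t,x)=v(z)-\tfrac12zv'(z)
=\big(\tfrac12U(z)-1\big)\1_{\{z>\kappa\}}\,.
\]
Finally, $V_\star(t,x)\to\lambda x_+^2/2$ as $t\downarrow0$, by dominated
convergence.
\end{proof}

We use two standard facts about the local times $L^x$ of a continuous
semimartingale $X$ (see \cite[Chapter VI, (1.2), (1.6) and (1.15)]{ry}). The
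first is Tanaka's formula,
\begin{equation}\label{eq:tanaka}
(x-X(t))_+=(x-X(0))_+-\int_0^t\1_{\{X(s)\le x\}}\,dX(s)+\tfrac12L^x(t)\,.
\end{equation}
The second is the occupation formula: a.s., for all Borel $f\ge0$
simultaneously,
\begin{equation}\label{eq:occ}
\int_\R dx\int_0^Tf(s,x)\,L^x(ds)=\int_0^Tf(s,X(s))\,d\langle X\rangle(s)\,.
\end{equation}

The rescaled particles start from \abbr{ppp}$_+(\lambda/b)$ and solve
\[
dX^b_i(t)=b^{-1}\1_{\{X^b_i(t)=Y^b_1(t)\}}\,dt+dB_i(t)\,,
\]
for the independent Brownian motions $B_i(t):=bW_i(t/b^2)$. By \eqref{eq:occ},
each difference $X^b_i-X^b_j$ with $i\ne j$ spends zero time at the origin.
Thus exactly one particle is pushed at almost every time. As the drift is
non-negative,
\[
X^b_i(t)\ge m_i:=X^b_i(0)+\min_{s\le T}B_i(s)\,,
\]
and this gives the only a priori bound we need.

\begin{lemma}\label{lem:apriori}
The variable $S:=1+b\sum_i(e^{-m_i}+e^{-m_i/4})$ has $\E[S^2]\le C$. Further,
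with $\rho(x):=e^x\wedge e^{x/4}$, for all $t$, $x$ and $\theta\in[1/4,1]$,
\begin{gather}
\int_\R e^{-\theta z}\,(Q^b+Q_\star)(t,dz)\le CS\,,\label{eq:exp}\\
(F^b+F_\star+V^b+V_\star)(t,x)\le CS\rho(x)\,.\label{eq:dom}
\end{gather}
\end{lemma}

\begin{proof}
For $\theta\in\{1/4,1\}$, Minkowski's inequality, applied conditionally on the
initial positions, gives
\[
\E\Big[\Big(b\sum_ie^{-\theta m_i}\Big)^2\Big]\le
\E\Big[\max_{s\le T}e^{-2\theta B_1(s)}\Big]\;
\E\Big[\Big(b\sum_ie^{-\theta X^b_i(0)}\Big)^2\Big]\,.
\]
The last sum $b\sum_ie^{-\theta X^b_i(0)}$ has mean at most $b+\lambda/\theta$
and variance $b\lambda/(2\theta)$, so $\E[S^2]\le C$. The bound \eqref{eq:exp}
holds because $X^b_i(t)\ge m_i$, while $u_\star$ is bounded and vanishes for
$x<-|\kappa|\sqrt T$. By Markov's inequality it implies
$F^b+F_\star\le CS\rho$, and integrating in $x$ yields \eqref{eq:dom}.
\end{proof}

In particular $m_i\to\infty$ a.s., so only finitely many particles visit any
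half-line $(-\infty,r]$ by time $T$. It follows that $Y^b_1$ and
$V^b(\cdot,x)$ are continuous. Since $\int\rho(x)^2e^{-x}dx<\infty$, the
process $\cE$ is also continuous, and $\cE\le CS^2$.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\emph{Step I: The equation for $D$.}
Fix $x$ and let $L(t,x):=b\sum_iL^x_i(t)$, where $L^x_i$ is the local time of
$X^b_i$. Apply \eqref{eq:tanaka} to each particle, multiply by $b$ and sum.
Only the finitely many particles with $m_i\le x$ contribute, and we get
\[
V^b(t,x)=V^b(0,x)+\tfrac12L(t,x)-\int_0^t\1_{\{x\ge Y^b_1(s)\}}\,ds+M(t,x)\,.
\]
Here $M(t,x):=-b\sum_i\int_0^t\1_{\{X^b_i(s)\le x\}}\,dB_i(s)$ is a sum of
orthogonal martingales. It converges in $L^2$ by \eqref{eq:dom}, and its
quadratic variation is $b\int_0^tF^b(s,x)\,ds$. Subtracting \eqref{eq:Vstar},
\begin{equation}\label{eq:dD}
dD=\tfrac12\big(L(dt,x)-u_\star\,dt\big)-J\,dt+dM\,,\qquad
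J:=\1_{\{x\ge Y^b_1(t)\}}-\1_{\{x>y_\star(t)\}}\,.
\end{equation}
If $J=1$, then $x\le y_\star(t)$, so $V_\star=0$ and $D\ge0$. If $J=-1$, then
$x<Y^b_1(t)$, so $V^b=0$ and $D\le0$. In all cases,
\begin{equation}\label{eq:sign}
D\,J\ge0\,.
\end{equation}

\emph{Step II: The equation for $D^2$.}
Let $\tau\le T$ be a stopping time. It\^o's formula, with \eqref{eq:dD} and
\eqref{eq:sign}, gives
\begin{align*}
e^{-\tau/2}D(\tau,x)^2\le D(0,x)^2
&+\int_0^\tau e^{-s/2}D\,\big(L(ds,x)-u_\star\,ds\big)\\
&+\int_0^\tau e^{-s/2}\big(bF^b-\tfrac12D^2\big)\,ds
+2\int_0^\tau e^{-s/2}D\,dM\,.
\end{align*}
By \eqref{eq:dom}, the quadratic variation of the last integral is at most
$C\rho(x)^3S^3$. Its square root is integrable, so that integral has mean zero
by the Burkholder--Davis--Gundy inequality. We take expectations and integrate
against $e^{-x}dx$. By \eqref{eq:occ}, the measures $L(ds,x)\,dx$ and
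$Q^b(s,dx)\,ds$ coincide a.s. Therefore
\begin{equation}\label{eq:balance}
\E\big[e^{-\tau/2}\cE(\tau)\big]\le\E[\cE(0)]
+\E\int_0^\tau e^{-s/2}\Big[A(s)-\tfrac12\cE(s)
+b\int_\R F^b(s,x)e^{-x}dx\Big]ds\,,
\end{equation}
where
\[
A(s):=\int_\R D(s,x)\,e^{-x}\,(Q^b-Q_\star)(s,dx)\,.
\]
Fubini's theorem applies to each term, because $\cE\le CS^2$ and, by
\eqref{eq:exp} and the bound $|D|e^{-x}\le CSe^{-3x/4}$,
\[
\int_\R|D|e^{-x}\,(Q^b+Q_\star)(s,dx)\le CS^2\,,\qquad
\int_\R F^be^{-x}dx=\int_\R e^{-x}Q^b(s,dx)\le CS\,.
\]

\emph{Step III: Bounding the right side of \eqref{eq:balance}.}
Write $D_x:=F^b-F_\star$ for the right derivative of $D$, and integrate by
parts. The boundary terms vanish, since $\rho(x)^2e^{-x}\to0$ as
$|x|\to\infty$. Thus
\[
A(s)=\int_\R\big(DD_x-D_x^2\big)e^{-x}dx\le\tfrac14\cE(s)\,,
\]
and the last term of \eqref{eq:balance} is at most $CbT\,\E[S]$. As for the
first term, $D(0,x)=0$ for $x\le0$. For $x>0$, the centered Poisson sum
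$D(0,x)$ has variance $b\lambda x^3/3$, and a particle at the origin adds $bx$
to it. Hence $\E[\cE(0)]\le2\lambda b+2b^2$. We conclude that
$\E[\cE(\tau)]\le Cb$ for every stopping time $\tau\le T$. The proposition
follows from Markov's inequality at
$\tau:=T\wedge\inf\{t:\cE(t)\ge a\}$.
\end{proof}

\section{Convergence of $Q^b(\cdot,\cdot)$}\label{sec:Q}

The next lemma is deterministic. It bounds the slope of $D$ by its $L^2$-norm.

\begin{lemma}\label{lem:interp}
If $\cE(t)\le\eta^5$ with $\eta\in(0,1]$, then for $K:=2\lambda_++4$,
\begin{equation}\label{eq:F}
|F^b(t,x)-F_\star(t,x)|\le K\eta\,\big(e^{x/5}\vee e^{x/2}\big)\,,
\qquad\forall x\in\R\,.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ from the notation and fix $h\in(0,1]$. Since $F^b$ is
non-decreasing and $F_\star$ is $\lambda_+$-Lipschitz,
$D_x(z)\ge D_x(x)-2\lambda_+h$ for $z\in[x,x+2h]$. So, by Cauchy--Schwarz,
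\begin{align*}
h^2\big(D_x(x)-2\lambda_+h\big)&\le\int_x^{x+h}\big[D(z+h)-D(z)\big]dz\\
&\le\int_x^{x+2h}|D(z)|\,dz\le\big(2h\,e^{x+2}\eta^5\big)^{1/2}\,.
\end{align*}
Likewise $D_x(z)\le D_x(x)+2\lambda_+h$ on $[x-2h,x]$, which gives the same
upper bound for $h^2(-D_x(x)-2\lambda_+h)$. Thus
\[
|D_x(x)|\le2\lambda_+h+4h^{-3/2}e^{x/2}\eta^{5/2}\,,
\]
and we take $h=\eta\,(1\wedge e^{x/5})$.
\end{proof}

A test function $f$ in the $r$-th term of \eqref{eq:dstar} has $|f'|\le1$, and
$\mu(f)=-\int_{-\infty}^rf'(x)\,\mu((-\infty,x])\,dx$. Consequently,
\begin{equation}\label{eq:dF}
d_\star(\mu_1,\mu_2)\le\sum_{r\in\N}2^{-r}\int_{-\infty}^r
\big|\mu_1((-\infty,x])-\mu_2((-\infty,x])\big|\,dx\,.
\end{equation}
As $\sqrt e<2$, inserting \eqref{eq:F} here shows that
\begin{equation}\label{eq:EtoQ}
\cE(t)\le\eta^5\le1\quad\Longrightarrow\quad
d_\star\big(Q^b(t,\cdot),Q_\star(t,\cdot)\big)\le C\eta\,.
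\end{equation}
Further, as $s\to t$ we have $F^b(s,x)\to F^b(t,x)$ at every $x$ that is not an
atom of $Q^b(t,\cdot)$, and $F_\star(s,x)\to F_\star(t,x)$ at every $x$. By
\eqref{eq:dF}, \eqref{eq:dom} and dominated convergence, both $Q^b$ and
$Q_\star$ are $d_\star$-continuous on $[0,T]$. Since $T$ is arbitrary, they
belong to $\mathfrak C$.

\section{Locating the left-most particle: $Y^b_1\to y_\star$}\label{sec:Y}

We first show that if little mass lies to the left of $y_\star$, then no
particle lies far to the left of it.

\begin{lemma}\label{lem:lag}
For $\epsilon,\ell>0$, let $\mathcal B$ be the event that
$F^b(t,y_\star(t))\le\epsilon$ for all $t\le T$, while
$Y^b_1(t)\le y_\star(t)-(2\kappa^2+\ell)\epsilon$ for some $t\le T$. Then
\[
\Pb[\mathcal B]\le\frac{T}{2b\epsilon\,(\sinh\ell-\ell)}\,.
\]
\end{lemma}

\begin{proof}
To remove the singularity of $y_\star'$ at $t=0$, we use the $C^1$ curve
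$y(t):=\kappa\sqrt{t+\kappa^2\epsilon^2}-\kappa^2\epsilon$. It satisfies
\[
y_\star-2\kappa^2\epsilon\le y\le y_\star\,,\qquad|y'|\le\frac1{2\epsilon}\,.
\]
The function $\psi(z):=\sinh(z_+)-z_+$ is $C^2$. Each of $\psi,\psi',\psi''$ is
non-decreasing and vanishes on $(-\infty,0]$, and
$\psi''(z)-\psi'(z)=1-e^{-z_+}\le1$. Set
\[
\xi_i(t):=\frac{y(t)-X^b_i(t)}\epsilon\,,\qquad
\xi(t):=\frac{y(t)-Y^b_1(t)}\epsilon\,,\qquad
G(t):=b\sum_{i\ge1}\psi(\xi_i(t))\,.
\]
Only finitely many particles contribute to $G$ on $[0,T]$, and $G(0)=0$ since
$y(0)\le0$. Consider the stopping time
\[
\tau:=T\wedge\inf\big\{t:\ \xi(t)\ge\ell\ \text{ or }\
F^b(t,y_\star(t))>\epsilon\big\}\,.
\]
Before time $\tau$, at most $\epsilon/b$ of the $\xi_i$ are positive, and
$\xi_i\le\xi<\ell$ for all $i$. By It\^o's formula, the martingale part of
$G(\cdot\wedge\tau)$ then has bounded quadratic variation, and for a.e.\
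$t<\tau$ the drift of $G$ is
\[
\frac{y'}\epsilon\,b\sum_i\psi'(\xi_i)+\frac1{2\epsilon^2}\,b\sum_i\psi''(\xi_i)
-\frac{\psi'(\xi)}\epsilon
\;\le\;\frac{\psi'(\xi)+\psi''(\xi)-2\psi'(\xi)}{2\epsilon}
\;\le\;\frac1{2\epsilon}\,.
\]
Hence $\E[G(\tau)]\le T/(2\epsilon)$. On $\mathcal B$ we have
$\xi(\tau)\ge\ell$ by the continuity of $\xi$, so $G(\tau)\ge b\psi(\ell)$.
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rate}]
Let $b\le1/2$, $r:=|\kappa|\sqrt T+1$ and $\epsilon:=Ke^{r/2}\eta$, where $\eta$
is small enough that $2\epsilon\le\lambda_-$ (in particular $\eta\le1$). By
Proposition \ref{prop:energy}, the event
\[
\mathcal A:=\Big\{\max_{t\le T}\cE(t)<\eta^5\Big\}
\]
has probability at least $1-Cb\eta^{-5}$. On $\mathcal A$, the bound
\eqref{eq:rateQ} holds by \eqref{eq:EtoQ}, and Lemma \ref{lem:interp} gives
\begin{equation}\label{eq:close}
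|F^b(t,x)-F_\star(t,x)|\le\epsilon\,,\qquad\forall t\le T\,,\ x\le r\,.
\end{equation}

At $x=y_\star(t)+2\epsilon/\lambda_-\le r$ we have $F_\star(t,x)\ge2\epsilon$ by
Lemma \ref{lem:limit}. So on $\mathcal A$ we have $F^b(t,x)>0$, that is,
$Y^b_1(t)\le y_\star(t)+2\epsilon/\lambda_-$. This is the upper bound in
\eqref{eq:rateY}.

At $x=y_\star(t)$, \eqref{eq:close} says that $F^b(t,y_\star(t))\le\epsilon$ for
all $t\le T$. Apply Lemma \ref{lem:lag} with $\ell:=2\log(1/b)$. Since
$\sinh\ell-\ell\ge e^\ell/C$ for $\ell\ge\log4$, we get
$\Pb[\mathcal B]\le Cb/\epsilon\le Cb\eta^{-5}$. On
$\mathcal A\setminus\mathcal B$,
\[
Y^b_1(t)-y_\star(t)>-(2\kappa^2+\ell)\epsilon\ge-C\eta\log(1/b)\,,
\qquad\forall t\le T\,,
\]
which is the lower bound in \eqref{eq:rateY}. This proves Theorem
\ref{thm:rate}. We saw in Section \ref{sec:Q} that $Q^b,Q_\star\in\mathfrak C$,
so choosing $\eta=b^{1/6}$ and letting $b\to0$, for each fixed $T$, yields
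Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} R. Atar and A. Budhiraja.
On free boundary problems for the Atlas model.
arXiv:2507.15479 (2025).

\bibitem{cdss} M. Cabezas, A. Dembo, A. Sarantsev and V. Sidoravicius.
Brownian particles with rank-dependent drifts: out-of-equilibrium behavior.
\emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 1424--1458. arXiv:1708.01918.

\bibitem{cg} J. Crank and R. S. Gupta.
A moving boundary problem arising from the diffusion of oxygen in absorbing tissue.
\emph{J. Inst. Math. Appl.} \textbf{10} (1972), 19--33.

\bibitem{dt} A. Dembo and L.-C. Tsai.
Equilibrium fluctuation of the Atlas model.
\emph{Ann. Probab.} \textbf{45} (2017), 4529--4560.

\bibitem{du} M. Duerinckx.
Mean-field limits for some Riesz interaction gradient flows.
\emph{SIAM J. Math. Anal.} \textbf{48} (2016), 2269--2300.

\bibitem{fp} A. Fasano and M. Primicerio.
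New results on some classical parabolic free-boundary problems.
\emph{Quart. Appl. Math.} \textbf{38} (1981), 439--460.

\bibitem{fe} E. R. Fernholz.
\emph{Stochastic Portfolio Theory.} Springer, 2002.

\bibitem{fr} A. Friedman.
\emph{Variational Principles and Free-Boundary Problems.} Wiley, 1982.

\bibitem{iks} T. Ichiba, I. Karatzas and M. Shkolnikov.
Strong solutions of stochastic equations with rank-based coefficients.
\emph{Probab. Theory Related Fields} \textbf{156} (2013), 229--248.

\bibitem{je} P. Jettkant.
The Atlas model and SDEs with boundary interaction.
arXiv:2511.17486 (2025).

\bibitem{pp} S. Pal and J. Pitman.
One-dimensional Brownian particle systems with rank-dependent drifts.
\emph{Ann. Appl. Probab.} \textbf{18} (2008), 2179--2207.

\bibitem{ry} D. Revuz and M. Yor.
\emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{sar} A. Sarantsev.
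Infinite systems of competing Brownian particles.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53} (2017), 2279--2315.

\bibitem{sch} A. Schatz.
Free boundary problems of Stephan type with prescribed flux.
\emph{J. Math. Anal. Appl.} \textbf{28} (1969), 569--580.

\bibitem{se} S. Serfaty.
Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty).
\emph{Duke Math. J.} \textbf{169} (2020), 2887--2935.

\bibitem{tt} W. Tang and L.-C. Tsai.
Optimal surviving strategy for drifted Brownian motions with absorption.
\emph{Ann. Probab.} \textbf{46} (2018), 1597--1650.

\bibitem{yau} H.-T. Yau.
Relative entropy and hydrodynamics of Ginzburg--Landau models.
\emph{Lett. Math. Phys.} \textbf{22} (1991), 63--80.

\end{thebibliography}

\end{document}
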